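\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\sc Proof}:}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\noindent{\sc Proof of #1}:}{\hfill$\Box$\par\medskip}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\title{Conjugacy in Artin groups of large type in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the conjugacy problem in any Artin group of large type can be
solved constructively in linear time. This improves the cubic bound of Holt
and Rees \cite{HR} for groups of extra-large type, and covers the whole class
in which Appel \cite{Appel} proved the problem solvable. The algorithm
shortens paths in a complex of cosets of two-generator subgroups, and reduces
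conjugacy to string matching.
\end{abstract}

\section{Introduction}

The conjugacy problem was solved for Artin groups of extra-large type by Appel
and Schupp \cite{AS}, and for those of large type by Appel \cite{Appel}. Holt
and Rees \cite{HR} gave an algorithm for the extra-large case that takes time
$O(n\ell^3)$ on words of length $\ell$ over $n$ generators. Here we lower the
exponent to $1$, which is best possible, and remove the restriction to
extra-large type.

\begin{theorem}\label{main}
Let $G$ be an Artin group of large type. Given two words of length at most
$\ell$ over its standard generators, we can decide in time $O(\ell)$ whether
they represent conjugate elements. If they do, we can find a conjugating
element in the same time, as a product of $O(\ell)$ powers of generators.
\end{theorem}

An Artin group $G$ has a set $X$ of $n$ standard generators, and a label
$m_{ab}=m_{ba}\in\{2,3,\ldots,\infty\}$ for each pair of distinct $a,b\in X$.
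Each finite label gives a relation $aba\cdots=bab\cdots$, with $m_{ab}$
letters on each side. The type is {\em large} if all labels are at least $3$,
and {\em extra-large} if they are at least $4$. We call $\{a,b,c\}\subseteq X$
a {\em Euclidean triple} if its three labels equal $3$, and write $G_e$ for
the subgroup generated by $e\subseteq X$.

As in the linear time algorithms for hyperbolic groups \cite{EH} and
right-angled Artin groups \cite{CGW}, time is measured on a random access
machine. Integers of $O(\log\ell)$ bits, such as the exponents in the output,
are handled at unit cost. The implied constants depend on $G$.

Huang and Osajda proved that Artin groups of large type are biautomatic
\cite{HO1}, and solved the conjugacy problem in all two-dimensional Artin
groups \cite{HO2}. We know of no earlier polynomial bound for large type, and
of no subcubic bound for extra-large type. Our method needs all labels to be
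at least $3$, and we obtain no bound for the other two-dimensional groups.

Several of our tools are adapted from earlier work. The complex of
Section~\ref{sec:geo} is a version of Wise's nerve construction \cite{Wise}
for the small cancellation diagrams of \cite{AS}, and our normal geodesics are
modelled on the directed geodesics of \cite{JS}. Our shortcuts resemble the
reducing sequences of \cite{HR12}, and the brackets that Erickson and
Whittlesey \cite{EW} remove from curves on surfaces using run-length encoding.
The flats behind Section~\ref{sec:taut} are studied in \cite{MP}. As in
\cite{EH,CGW}, cyclic permutations are detected by the linear time string
matching of \cite{KMP}.

We also need part of the classification of centralisers in
\cite[Remark 3.6]{MV}; see also \cite[Proposition 4.2]{JV}.

\begin{theorem}[Martin, Vaskou]\label{cent}
Let $G$ have large type, and suppose that $h\in G$ is not conjugate into any
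$G_e$ with $|e|\le2$. Then the centraliser of $h$ is abelian, unless $h$ is
conjugate to a power of $(abc)^2$ for a Euclidean triple $\{a,b,c\}$.
\end{theorem}

\begin{proofof}{Theorem~\ref{main}}
The case $n=1$ is trivial, and $n=2$ is \cite[Proposition 3.1]{HR}, so let
$n\ge3$. We give the steps of the algorithm here, and justify them in the
later sections. From the inputs $g,g'$ it produces a bounded list of
candidates, which includes a conjugator if there is one. Each candidate is
then tested, using Proposition~\ref{machine}. Whenever we replace an element
by a conjugate, we record the conjugating element.

First, Proposition~\ref{cyclic} replaces each of $g,g'$ by a conjugate of one
of three kinds. The kind is an invariant of the conjugacy class, so we may
assume that it is the same for both.

Words in at most two generators are dealt with by
Proposition~\ref{elliptic}. Words of odd length without bends are conjugate
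only if they are cyclic permutations of each other, by Theorem~\ref{flips}.

Otherwise $g$ and $g'$ have axes, and we apply the construction of
Lemma~\ref{construct} to both. If they are conjugate, then by
Lemma~\ref{invariant} it produces flat words for both or for neither. In the
first case we use Proposition~\ref{flat}. In the second,
Proposition~\ref{thin} provides normal axes for $g^M$ and $g'^M$, where $M$
depends only on $G$, and shows that $g^M$ has abelian centraliser. So if $g$
and $g'$ are conjugate, every element that conjugates $g'^M$ to $g^M$ also
conjugates $g'$ to $g$. Proposition~\ref{match} finds such an element.
\end{proofof}

\section{Background on Artin groups}

From now on $G$ has large type and $n\ge3$. By \cite{Lek}, $G_e$ is the Artin
group on $e$, and $G_e\cap G_f=G_{e\cap f}$.

A {\em syllable} is a non-trivial power of a generator, and that generator is
its {\em name}. We write words as products of syllables, with consecutive
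names distinct. In a {\em cyclic word} the first syllable follows the last. A
word has a {\em bend} at a syllable if the two neighbours of that syllable
have the same name. Words over $\{a,b\}$ with at most three syllables are
geodesic in $G_{\{a,b\}}$, by \cite[Proposition 4.3]{MM}.

\begin{lemma}[{\cite[Lemma 6]{AS}}]\label{girth}
A non-empty cyclically reduced word over $\{a,b\}$ that represents $1$ has at
least $2m_{ab}$ syllables. In particular, an equation over $\{a,b\}$ with at
most five syllables in all holds in $G$ only if it holds in the free group.
\end{lemma}

For an integer $i\ne0$, put $S(i)=\{i\}$ if $i=\pm1$, and $S(i)=\{1,-1\}$
otherwise.

\begin{lemma}\label{hex}
For non-zero exponents, $a^ib^ja^k=b^pa^qb^r$ if and only if $m_{ab}=3$,
$(p,q,r)=(k,j,i)$, and $S(i)\cap S(-j)\cap S(k)=\emptyset$.
\end{lemma}
\begin{proof}
The last condition says that $i=j=\pm1$, or $j=k=\pm1$, or $i=-k=\pm1$. In
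these cases the equation follows from $aba=bab$.

Conversely, the equation forces $m_{ab}=3$ by Lemma~\ref{girth}. Map $a,b$ to
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Comparing
entries gives $ij=qr$, $jk=pq$ and $q=i+k-ijk$. Together with $i+j+k=p+q+r$,
these give $(q-j)ijk=0$. So $(p,q,r)=(k,j,i)$ and $j(1+ik)=i+k$. This is
impossible if $|i|,|k|\ge2$. If $|i|=1$ it reads $(j-i)(1+ik)=0$, and the case
$|k|=1$ is symmetric.
\end{proof}

We call the replacement of one side of such an equation by the other a
{\em flip}.

\section{Geodesics in the coset complex}\label{sec:geo}

Let $N$ be the simplicial complex whose vertices are the cosets $yG_e$ with
$|e|\in\{1,2\}$, and whose simplices are the sets of cosets with a common
element. We call $e$ the {\em type} of $yG_e$. Cosets with $|e|=1$ are
{\em lines}, and elements of $G$ are {\em points}. Adjacent vertices meet in a
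point or a line. Edge paths in $N$ are traced out by words, and each defining
relator stays within one coset, so $N$ is connected and simply connected.

Write $d$ for distance in the $1$-skeleton, and put
$\tau(g)=\lim d(P,g^jP)/j$. A {\em loop} of length $k>0$ for $g$ is a
bi-infinite path $(P_i)$ with $P_{i+k}=gP_i$. Then $\tau(g)\le k$, and
$k\ge2$, since distinct cosets of one type are disjoint. An {\em axis} is a
loop that is geodesic; its length is $\tau(g)$.

A {\em marking} of a path $(P_i)$ is a choice of points
$y_i\in P_{i-1}\cap P_i$. The {\em block} of $P_i$ is $y_i^{-1}y_{i+1}$, and
its {\em weight} $\rho_i$ is the least number of syllables in a word for the
block over the type of $P_i$. An interior vertex of the path is {\em null} if
its least weight over all markings is $0$, and a {\em corner} if this is $1$.

\begin{lemma}\label{local}
Let $P_i$ be an interior vertex of a path.
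\begin{enumerate}
\item If $P_i$ is a corner, then just one pair $(y_i,y_{i+1})$ gives it weight
$1$. The name of the resulting syllable lies in the type of neither neighbour.
\item Suppose that $P_i$ has weight $2$, with block $ss'$. Then it is null or
a corner if and only if the name of $s$ lies in the type of $P_{i-1}$, or that
of $s'$ lies in the type of $P_{i+1}$. If it is a corner, then the pair in (1)
includes $y_i$ or $y_{i+1}$.
\item If $P_i$ is neither null nor a corner, then $y_i$ determines $y_{i+1}$
among the markings that give it weight $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Changing the marking multiplies the block at each end by at most one syllable,
whose name lies in the type of the neighbour at that end. Each assertion
therefore concerns an equation with at most five syllables, and
Lemma~\ref{girth} applies.
\end{proof}

A {\em shortcut} is an interval of interior vertices whose weights in some
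marking are $(0)$ or $(1,2,\ldots,2,1)$. By Lemma~\ref{local}, every shortcut
contains a {\em minimal} one: either a null vertex, or a shortcut without null
vertices whose only corners are its ends.

A minimal shortcut can be {\em removed}, which shortens the path. A null
vertex is simply deleted. Otherwise the blocks of the shortcut
$P_i,\ldots,P_j$ form a word without bends, which we regroup:
\begin{equation}\label{regroup}
s_0\mid s_1s_1'\mid\cdots\mid s_rs_r'\mid s_{r+1}
\quad\longrightarrow\quad
s_0s_1\mid s_1's_2\mid\cdots\mid s_r's_{r+1}.
\end{equation}
This replaces the shortcut by vertices $Q_i,\ldots,Q_{j-1}$, where $Q_t$ meets
both $P_t$ and $P_{t+1}$.

By a {\em diagram} $\Delta$ we mean a van Kampen diagram of least area, either
for an embedded cycle in $N$, or for the images in $N/\langle g\rangle$ of two
disjoint axes for $g$. So $\Delta$ is a triangulated disc or annulus. If
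$\deg P$ is the number of triangles at $P$, then the Gauss--Bonnet formula
says that
\[
\sum_{P\ \rm interior}(6-\deg P)+\sum_{P\in\partial\Delta}(3-\deg P)
\]
is $6$ for a disc and $0$ for an annulus. For each triangle choose a point
common to its vertices; for an annulus, do this equivariantly in the universal
cover. The points of adjacent triangles are equal or differ by a syllable. The
triangles on the boundary edges thus give a marking of the boundary with
$\rho\le\deg-1$.

\begin{lemma}\label{degree}
An interior vertex $P$ of a diagram has degree at least $6$. If its degree is
$6$, then it has a type $\{a,b\}$ with $m_{ab}=3$, and the points around it
differ by syllables named $a$ and $b$ alternately.
\end{lemma}
\begin{proof}
Consider a closed path of length $j$ in the link of $P$, and choose a point of
$P$ common to each consecutive pair of its vertices. Suppose that two
consecutive points are equal, or that two consecutive differences have the
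same name. Then three consecutive vertices have a common point in $P$, and we
can shorten the path within the link at the cost of at most one triangle. By
Lemma~\ref{girth} this always happens when $3\le j\le5$. So the path can be
filled with at most $j-2$ triangles if $j\le5$, or if $j=6$ and the stated
conclusion fails. For the path of neighbours of $P$ in $\Delta$, that would
contradict least area.
\end{proof}

\begin{proposition}\label{criterion}
A path is geodesic if and only if it has no shortcut. Equivalently,
$\sum(2-\rho_i)\le1$ for every marking and every interval of interior
vertices.
\end{proposition}
\begin{proof}
A minimal interval with sum at least $2$ is a shortcut, so the two conditions
are equivalent, and we have seen that geodesics satisfy them.

Conversely, let $\pi$ be a non-geodesic path whose proper subpaths are
geodesic. If its ends coincide, it has length $2$ and its middle vertex is
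null. Otherwise it forms an embedded cycle with any geodesic $\sigma$ joining
its ends. Choose $\sigma$ so that the diagram has least area. A vertex in the
interior of $\sigma$ cannot have degree $1$. It cannot have degree $2$ either,
since we could then move $\sigma$ across two triangles. So these vertices
contribute at most $0$ to the Gauss--Bonnet sum, and the two ends contribute
at most $4$. Hence $\sum(2-\rho_i)\ge2$ along $\pi$.
\end{proof}

A {\em lens} is a diagram between two geodesics that have only their ends in
common.

\begin{lemma}\label{lens}
In a lens or an annular diagram, all interior vertices have degree $6$, and
$\rho=\deg-1\in\{1,2,3\}$ along both sides. Along a side, the weights other
than $2$ are alternately $1$ and $3$. In a lens they begin and end with $1$,
and the two ends of the lens have degree $1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{criterion}, each side of a lens contributes at most $1$ to
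the Gauss--Bonnet sum, and each side of an annulus at most $0$. Each end of a
lens contributes at most $2$. So equality holds throughout. The pattern of
weights follows by applying Proposition~\ref{criterion} to an interval and to
the parts of the side that complement it.
\end{proof}

An interior vertex $P_j$ of a geodesic is {\em open} if some marking gives
weights $1,2,\ldots,2$ to an interval $P_i,\ldots,P_j$; we allow $i=j$. By
Lemma~\ref{local}(2) and the absence of shortcuts, we may take $P_i$ to be the
last corner up to $P_j$. So by Lemma~\ref{local} the point $y_{j+1}$ is
unique, and we call it the {\em exit} of $P_j$. Reversing the path, we define
{\em backward open} vertices and their {\em entries}. Corners are open in both
directions.

\begin{lemma}\label{pred}
Let $P_0,\ldots,P_k$ be geodesic, with $k\ge2$. Call the neighbours of $P_k$
at distance $k-1$ from $P_0$ its predecessors. If $P_{k-1}$ is not open, it is
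the only predecessor. If it is open, let $L$ be the line along which the last
syllable of its block runs to its exit. Then the predecessors are the $n$
vertices that contain $L$.
\end{lemma}
\begin{proof}
A second predecessor gives a lens ending at $P_k$, and then $P_{k-1}$ is open
by Lemma~\ref{lens}. If $P_{k-1}$ is open, regrouping as in (\ref{regroup})
shows that every vertex containing $L$ is a predecessor. Let $R\ne L$ be any
predecessor, and form a lens whose sides end with $L,P_k$ and $R,P_k$. The
line $L$ has weight $1$, and so degree $2$, while $P_k$ has degree $1$. So
both triangles at $L$ contain $R$. Hence $R$ contains two points of $L$, and
therefore all of $L$.
\end{proof}

Call a geodesic {\em normal} if its only open vertices are lines. By
Lemma~\ref{pred}, any two vertices are joined by a unique normal geodesic.
Normality is a condition on triples of consecutive vertices: every corner is a
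line, and no line is followed by a vertex that can be given weight $2$.

The next result is proved in Section~\ref{sec:complexity}.

\begin{proposition}\label{machine}
We can store a marked geodesic $P_0,\ldots,P_k$, with end points $y_0\in P_0$
and $y_{k+1}\in P_k$, as a list of types and of words for the blocks. The
marking passes through the exit of each open vertex, and we know which
vertices are open. Operation (a) below takes constant time, and (b), (c) take
amortised constant time.
\begin{enumerate}
\item[(a)] Multiply the last block on the right by a syllable of its type, or
replace it by $1$.
\item[(b)] Append a vertex containing $y_{k+1}$, and restore a geodesic by
removing minimal shortcuts that end at the last interior vertex.
\item[(c)] Delete $P_0$ and return its block.
\end{enumerate}
The total number of letters in the stored words increases only in (a).
\end{proposition}

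Reading in a word one syllable at a time, we can therefore find in linear time
a geodesic from $G_e$ to $gG_f$. In particular we can test whether $g=1$, or
whether two vertices are equal. We can also compute the normal geodesic in
linear time, from its far end. To do so we repeatedly output the last block,
replace it by $1$, and append the predecessor $P_{k-1}$ or $L$ given by
Lemma~\ref{pred}.

\section{Cyclic reduction}

\begin{proposition}\label{cyclic}
Given a word of length at most $\ell$ for $g$, we can find in time $O(\ell)$ a
conjugate of $g$ of one of the following kinds, together with a conjugating
element:
\begin{enumerate}
\item a word of length $O(\ell)$ in at most two generators;
\item an element with an axis, given by the types and blocks of one period;
\item a cyclic word without bends, with an odd number (at least three) of
syllables.
\end{enumerate}
In these cases $\tau(g)$ is respectively $0$, a positive integer, and half an
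odd integer.
\end{proposition}
\begin{proof}
In case (3), grouping the syllables in pairs gives a path with no null
vertices or corners, by Lemma~\ref{local}. This is an axis for $g^2$, and the
last assertion follows.

Store a geodesic $P_0,\ldots,P_k$ from some $G_e$ to $gG_e$, and let $k_0$ be
its length. A {\em step} deletes $P_0$, transfers its block to the other end
(which conjugates $g$), and appends $gP_1$. We then hold one period of a loop,
which is either the previous loop or a shorter one. We repeat until $k=0$,
which is case (1), or until $k$ consecutive steps cause no shortening.

Call $P_i$ {\em good} if $P_i,\ldots,P_{i+k}$ is geodesic. This means that
every shortcut with fewer than $k$ vertices contains a translate of $P_i$. Let
$\mu\le k$ be the number of consecutive good vertices ending at the vertex
just before the appended one. We claim that the removal of a shortcut lowers
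$\mu$ by at most $2$.

We may assume that $\mu\ge3$. The minimal shortcut $P_i,\ldots,P_k$ being
removed has fewer than $k$ vertices, so it contains all $\mu$ good vertices.
Hence $i\le k-2$, and the loop has no null vertex. All corners strictly
between $P_i$ and $P_{2k}$ lie in $P_k,\ldots,P_{k+i}$. This interval has
fewer than $k$ vertices and misses the translates of the good vertex
$P_{k-1}$, so it contains no shortcut. Therefore $P_i,\ldots,P_{2k}$ is
geodesic. For $i\le t<k$ we get $d(P_t,gP_{t+1})=k+1$, and so
$d(Q_t,gQ_t)\ge k-1$. Thus all the $Q_t$ are good in the new loop, and there
are at least $\mu-1$ of them. This proves the claim.

At the end of a step the appended vertex is good, so $\mu$ rises by $1$ unless
all vertices are already good. At most $k_0$ shortcuts are removed. So the
process stops within $4k_0$ steps, with $k=0$ or with every vertex good.

A vertex is good when a block is transferred to it. Before its block could be
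transferred again, either we stop or the vertex is removed in a shortcut,
which leaves at most three syllables of that block. So $O(\ell)$ syllables are
transferred in all. This bounds both the time and the conjugating word.

If the final loop has no shortcut, we are in case (2). Otherwise a minimal
shortcut has $k$ or $k+1$ vertices, and one scan of a few periods finds it.
Read from its first marked point $y$ to $gy$. In the second case
Lemma~\ref{local}(1) shows that this gives a cyclic word $w$ with $2k-1$
syllables. In the first case we get $2k-2$ syllables and at most one more,
which is present when $k\ge3$ because all vertices are good. For $k\ge3$,
Lemma~\ref{local} shows in both cases that $w$ can have a bend only at its
first syllable. If $w$ has $2k-1$ syllables and no bend, we are in case (3).
If not, we group it into at most $k-1$ blocks and start again.

To bound the number of restarts, we show that $\tau(g)\ge k-2$ when $k\ge5$.
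Suppose that $w$ has a bend. Let its names be $a_0,\ldots,a_{2r}$, where
$r=k-1$ and $a_1=a_{2r}$. Form a loop of length $r$, with one block named
$a_{2r}a_0a_1$ and the other syllables grouped in pairs. Only the first vertex
can be a corner. So either this loop is an axis, or it has a shortcut from
that vertex to its translate. In such a shortcut the first block is flipped,
and this passes a syllable to the next block, which must be flipped in turn,
and so on. By Lemma~\ref{hex}, it follows that $a_u=a_{u+3}$ for even $u$ with
$0\le u\le2r-4$. The shortcut spells a cyclic word with names
$a_1,\ldots,a_{2r-1}$.

If this word has no bend, then $\tau(g)=k-3/2$. Otherwise $a_2=a_{2r-1}$, and
we form a loop of length $r-1$ in the same way. A shortcut in that loop would
give $a_u=a_{u+3}$ for odd $u$ with $1\le u\le2r-3$. Then $a_1,\ldots,a_{2r}$
would cycle through three distinct names, which is incompatible with
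$a_1=a_{2r}$ and $a_2=a_{2r-1}$. So that loop is an axis.
\end{proof}

\section{Conjugacy of words in at most two generators}

\begin{proposition}\label{elliptic}
Let $g\in G_e$ and $g'\in G_f$, where $|e|=|f|=2$, be given by words of length
$O(\ell)$ over $e$ and $f$. Their conjugacy in $G$ can be decided
constructively in time $O(\ell)$.
\end{proposition}
\begin{proof}
Let $j$ be the exponent sum of $g$. Using \cite[Proposition 3.1]{HR}, test
whether $g$ is conjugate in $G_e$ to $a^j$ for some $a\in e$, and do the same
for $g'$. Non-trivial powers $a^j,b^{j'}$ are conjugate in $G$ if and only if
$j=j'$ and $a,b$ are joined by a sequence of pairs with odd labels. Necessity
follows by abelianising, and a conjugator for each such $a,b$ can be stored in
advance.

Now suppose that the test fails for $g$, say. If $g$ fixed a second vertex of
$N$, it would fix the normal geodesic from $G_e$ to that vertex. It would then
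stabilise a point or a line in $G_e$, and the test would have succeeded. So
$cg'c^{-1}=g$ forces $cG_f=G_e$. That is, $e=f$ and $c\in G_e$, and we use
\cite[Proposition 3.1]{HR} again.
\end{proof}

\section{Conjugacy of taut words}\label{sec:taut}

A cyclic word is {\em taut} if all bends in its bi-infinite periodic extension
occur at positions of the same parity. A flip preserves this property, because
the two syllables next to the flipped subword have names that do not occur in
it. A taut word with an even number of syllables is {\em flat} if its names
lie in one Euclidean triple.

Suppose that a cyclic word $s_1s_1'\cdots s_ks_k'$ has no bends, and that
there are syllables $z_j$, indexed modulo $k$, for which each equation
$z_js_js_j'=t_jt_j'z_{j+1}$ is a flip. A {\em ladder move} replaces the word
by its conjugate $t_1t_1'\cdots t_kt_k'$. It keeps the names and exchanges the
two exponents in each pair. All the $z_j$ have the same exponent.

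\begin{theorem}\label{flips}
If taut words $w,w'$ represent conjugate elements with $\tau>0$, then they are
related by cyclic permutations, flips and ladder moves.
\end{theorem}
\begin{proof}
Let $D$ be the square complex with vertices the points and the vertices of
$N$, and a square $y$, $yG_{\{a\}}$, $yG_{\{a,b\}}$, $yG_{\{b\}}$ for each $y$
and each pair $a\ne b$. This is the Deligne complex \cite{CD}, with the cosets
for infinite labels added. It is simply connected for the same reason as $N$.
Measure angles in units of $\pi/3$, and give each square the angles
$2,\frac32,1,\frac32$. Every immersed cycle in a link has length at least $6$.
Indeed, links of points are complete graphs, links of lines are complete
bipartite graphs, and Lemma~\ref{girth} deals with the other vertices.

A word traces out a path through points and lines. So if $w$ represents $g$,
then $w$ and $w'$ bound an annular diagram in $D/\langle g\rangle$, possibly
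singular. Take one of least area, and argue by induction on this area. If it
is zero, then $w'$ is a cyclic permutation of $w$.

Interior vertices have curvature at most $0$. The squares form polygons, one
around each vertex that is not a point or a line. On the boundary, a point has
curvature $1,-1,-3,\ldots$, and a line has curvature $0,-3,\ldots$.

The total curvature along any interval of the boundary is at most $2$. For a
minimal interval with a larger total would have curvature $0$ at its lines,
and curvatures $1,1,(-1,1)^j,1$ at its points. Two consecutive points of
curvature $1$, with a line of curvature $0$ between them, lie on one polygon,
and so give a bend. We would thus have two bends at the odd distance $2j+1$.

By Gauss--Bonnet, then, neither boundary encloses a disc by itself. So either
the diagram is an annulus, or it contains a disc with one side on $w$ and one
on $w'$. Each end of such a disc has curvature at most $1$, with equality only
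at a point. Gauss--Bonnet forces each side to have total $2$, and the ends to
be points. In an annulus, it forces each side to have total $0$. In both cases
the interior curvature vanishes, so all the polygons concerned are hexagons.
No vertex on a side has curvature $-3$ or less, since the rest of that side
could not make up the total.

If two consecutive points on $w$ have curvature $1$, then a hexagon has three
consecutive whole syllables of $w$ as sides. A flip removes it, and induction
applies. Otherwise we are in an annulus, and the points on $w$ have curvatures
$1$ and $-1$ alternately. Then the hexagons along $w$ form a ring, each having
two sides on $w$ and sharing a side with the next. This gives equations
$z_js_js_j'=t_jt_j'z_{j+1}$, in which $s_j$ and $s_{j+1}'$ have the same name.
So $w$ has no bends, and a ladder move removes the ring.
\end{proof}

\begin{proposition}\label{flat}
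Given flat words $w,w'$ with $2k$ syllables and $\tau>0$, we can list in time
$O(k)$ a bounded number of elements, which include a conjugator if there is
one.
\end{proposition}
\begin{proof}
By Theorem~\ref{flips}, we may assume that the words use the same triple,
which we identify with $\Z/3\Z$, and that both or neither have bends.

Call the syllables at positions of one parity {\em pivots}, choosing the
parity so that all bends are at pivots. Regard a pivot and the syllable after
it as a step in $\Z^2$. The step is east if the second name exceeds the first
by $1$, and north otherwise. Then $w$ defines a periodic path from the origin,
with period $(k_1,k_2)$, where $k_1+k_2=k$. The pivot at $(p,q)$ has name
$a-p+q$, for a constant $a$.

Let $\eta_{p+q}$ be the exponent of that pivot. Let $\xi_p$ be the other
exponent in the step east from column $p$, and $\zeta_q$ the other exponent in
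the step north from row $q$. These names and exponents assign a word to any
lattice path. Give $\xi_p,\zeta_q,\eta_i$ the sets of {\em colours}
$S(\xi_p),S(\zeta_q),S(-\eta_i)$. The cell with south-west corner $(p,q)$ is
{\em blocked} if $\xi_p,\zeta_q,\eta_{p+q+1}$ share a colour. By
Lemma~\ref{hex}, the flips of $w$ are exactly the moves of its path across an
unblocked cell and the translates of that cell.

Call two consecutive terms of one of the three sequences a {\em change} if
they admit opposite colours. A sequence with no change is constantly $1$ or
constantly $-1$. We shall use the following fact, and the same fact with $\xi$
and $\zeta$ interchanged.
\begin{quote}
$(*)$ If $\xi_p,\xi_{p+1}$ is a change, and columns $p,p+1$ have no blocked
cell in some range of rows, then the corresponding parts of $\zeta$ and $\eta$
have at most two changes each.
\end{quote}
To see this, let $\xi_p,\xi_{p+1}$ have colours $\eps,-\eps$. The cells
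$(p,q+1)$ and $(p+1,q)$ share a term of $\eta$, so $\zeta_q,\zeta_{q+1}$
cannot have colours $-\eps,\eps$. The cells $(p,q)$ and $(p+1,q)$ share a term
of $\zeta$, so consecutive terms of $\eta$ cannot have colours $\eps,-\eps$.
Each of these restrictions allows at most two changes.

\medskip
{\bf Case 1.} $w$ has bends and some cell is blocked.

Here $k_1,k_2>0$ and all three sequences are periodic, so there are blocked
cells above the path. Flips can carry the path across precisely those cells
above it that are not weakly north-west of a blocked cell above it. The result
is a highest path, whose cyclic word depends only on the conjugacy class, by
Theorem~\ref{flips}. It suffices to compute this word for both $w$ and $w'$,
and to compare the results. A conjugator from $w$ to its highest word is read
along a vertical segment between the two paths.

The highest path is determined by the {\em minimal} blocked cells above $w$,
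those with no other such cell weakly to their south-east. Let $(p,q)$ be one,
with shared colour $\eps$. In each period there are only $k$ cells above $w$
for which $(p+1,q-1)$ is not above $w$, and we list them all. Otherwise
$(p+1,q-1)$, $(p,q-1)$ and $(p+1,q)$ are above $w$ and unblocked. From the
first of these, $\xi_{p+1}$ or $\zeta_{q-1}$ lacks the colour $\eps$.

Suppose that $\xi_{p+1}$ does; the other case is symmetric. Since $(p,q-1)$ is
unblocked, $\zeta_{q-1},\zeta_q$ or $\eta_{p+q},\eta_{p+q+1}$ is a change. By
$(*)$ and minimality, it is one of the first three changes in its sequence,
counting from the lowest row in which column $p+1$ is above $w$.

So each column and each row supplies boundedly many further cells to list.
They lie within distance $O(k)$ of $w$, and we find them by keeping a pointer
from each term to the nearest change in each direction. We test each listed
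cell. Taking, for each column, the lowest blocked listed cell in that column
or to its right gives the highest path, in time $O(k)$. If no listed cell is
blocked, then no cell is, and we are in Case 2.

\medskip
{\bf Case 2.} $w$ has bends and no cell is blocked.

All paths with period $(k_1,k_2)$ are now related by flips. So $w'$ is
conjugate to $w$ exactly when it has the same period and there is a lattice
point $(p,q)$ from which the names and the three sequences look as those of
$w'$ do from its origin. String matching turns this into congruences on $p$,
$q$ and $p+q$ modulo the least periods of the sequences, together with one on
$q-p$ modulo $3$. By $(*)$, at most one sequence is non-constant. So, if there
is a solution, we can find one with coordinates $O(k)$. Any lattice path from
the origin to it spells a conjugator.

\medskip
{\bf Case 3.} $w$ has no bends.

Choose the identification with $\Z/3\Z$ so that the path is horizontal, and
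try both parities for the pivots of $w'$. The terms $\zeta_q$ are now free to
be chosen. A ladder move takes the path up or down across a row whose cells
are all unblocked. Two successive moves on the same pairs restore the word, so
we need only consider sequences of moves in one direction.

Suppose that the terms $\zeta_q$ for two successive moves form a change. Then
$\xi$ and $\eta$ are constant by $(*)$, with opposite colours. So all
exponents of $w$ are equal, and ladder moves do not alter it. We may therefore
assume that $\zeta$ is constantly $1$ or constantly $-1$.

As before, the points $(p,q)$ from which a horizontal path spells $w'$ are
given by congruences on $p$, $p+q$ and $q-p$. If any one of them can be
reached by ladder moves, then so can one with least $q\ge0$ or one with
greatest $q\le0$. Euclid's algorithm finds these, and their coordinates can be
taken to be $O(k)$. For both of them, and for both values of $\zeta$, we list
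the word read from the origin to $(0,q)$ and then to $(p,q)$.
\end{proof}

\section{Conjugacy of elements with an axis}

Let $\gamma=(P_i)$ be an axis for $g$, of length $k$, whose blocks have
$O(\ell)$ syllables per period. A vertex of $\gamma$ is {\em fixed} if it lies
on every geodesic from an earlier vertex of $\gamma$ to a later one.

\begin{lemma}\label{construct}
The following can be done in time $O(\ell)$.
\begin{enumerate}
\item If $\gamma$ has a corner, we find a fixed vertex if there is one.
Otherwise we construct a taut word for a conjugate of $g$.
\item If $\gamma$ has no corner, we decide whether it has a $g$-invariant
marking with all weights $2$. If so, we construct its word, which has no
bends.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We claim that $P_i$ is not fixed exactly when it is open, or backward
open, or has weight $3$ between the exit of an open $P_{i-1}$ and the entry of
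a backward open $P_{i+1}$.

A vertex that is not fixed lies on the side of a lens, and then has one of
these three properties by Lemma~\ref{lens}. Conversely, the first two kinds of
vertex can be avoided, by Lemma~\ref{pred}. For the third kind, that lemma
lets us replace both neighbours by lines. We then regroup their two syllables
and the three of $P_i$ into blocks of $2,1,2$ syllables, with a line in the
middle. This proves the claim, and a scan in each direction classifies all the
vertices.

Suppose that no vertex is fixed. Between consecutive corners we have some open
vertices, then at most one of the third kind, and then backward open vertices.
Mark the first group by their exits and the last group by their entries. If
there is no vertex of the third kind, then an exit and an entry lie at the
same junction. They are distinct, since there is no shortcut, and we join them
by an extra syllable.

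Either way, an odd number of syllables lies between the syllables of
consecutive corners. Give the latter even positions. By Lemma~\ref{local}, the
last name in an open block is not in the next type, and the first name in a
backward open block is not in the previous type. It follows that consecutive
names differ, and that the two neighbours of any syllable in an odd position
have different names. So the word is taut.

(2) By Lemma~\ref{local}(3), such a marking is determined by one of its
points. Two markings that give a vertex weight $2$, and differ there, differ
by a flip $zss'=tt'z'$, where $z$ and $z'$ have the same exponent. By
Lemma~\ref{hex}, the possible $y_i$ for one vertex form a set with at most two
elements, or a whole line. We find this set using Lemma~\ref{arith}(2). If it
is finite for some vertex, we try each element. Otherwise we try any one
point: the markings with all weights $2$ are then parametrised by an integer
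exponent, on which $g$ acts by translation.
\end{proof}

The last observation also shows that, in (2), a marking with all weights $2$
that is invariant under a power of $g$ is invariant under $g$.

\begin{lemma}\label{invariant}
Whether Lemma~\ref{construct} produces a word, and whether that word is flat,
depend only on the conjugacy class of $g$.
\end{lemma}
\begin{proof}
Let $\gamma,\gamma'$ be distinct axes for $g$. If they meet, then they meet in
every period and bound lenses. So both have corners, and they have the same
fixed vertices.

If they are disjoint, consider the marking of $\gamma$ given by an annular
diagram between them. If $\gamma$ has no corner, all its weights are $2$, by
Lemma~\ref{lens}. If some weight is $1$, then every vertex is of one of the
three kinds above. If all weights are $2$ but $\gamma$ has a corner, then
Lemma~\ref{local}(2) shows that all vertices are open, or all are backward
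open. So a word is produced for $\gamma$, and likewise for $\gamma'$.

The assertion about flatness follows from Theorem~\ref{flips}.
\end{proof}

\begin{lemma}\label{thick}
There is a constant $C$ with the following property. Let $P$ lie on one side
of a lens or annular diagram $\Delta$, at distance more than $C$ in $\Delta$
from the other side. Then there is a Euclidean triple $T$ such that each
vertex of the first side within ten steps of $P$ either has type contained in
$T$, or has weight $1$ and a block with name in $T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lens}, near $P$ the diagram is the part of the equilateral
tiling on one side of a path that turns alternately left and right. Name each
edge at an interior vertex by the syllable that crosses it, as in
Lemma~\ref{degree}.

Consider a triangle with two interior vertices $Q,Q'$. These have different
types, and names alternate around each of them. So the three edges have three
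distinct names, which make up the union of the types of $Q$ and $Q'$. The type
of each vertex of the triangle is the pair of names at that vertex. In
particular, triangles on the two sides of $QQ'$ give the same triple.

Hence a single triple $T$ serves for all such triangles near $P$. It is
Euclidean, since some of them have three interior vertices. A boundary vertex
of weight at least $2$ lies in such a triangle. The block of a vertex of
weight $1$ crosses an edge at an interior vertex.
\end{proof}

\begin{proposition}\label{thin}
There is an integer $M>0$, depending only on $G$, with the following property.
If Lemma~\ref{construct} does not produce a flat word for $g$, then $g^M$ has
abelian centraliser, and we can find a normal axis for it in time $O(\ell)$.
\end{proposition}
\begin{proof}
Suppose that a positive power $h$ of $g$ is conjugate to a power of $(abc)^2$,
for a Euclidean triple $\{a,b,c\}$. By Lemma~\ref{invariant}, the construction
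applied to $h$ and $\gamma$ produces a flat word. It then does so for $g$ too.
This is clear if $\gamma$ has a corner, and otherwise follows from the remark
after Lemma~\ref{construct}. So no such $h$ exists, and Theorem~\ref{cent}
gives the assertion about centralisers.

If $\gamma$ has no corner, it is already normal. Otherwise we find a vertex,
which we number $P_0$, that is within distance $C$ of the opposite side in any
lens along $\gamma$ that contains it. A fixed vertex has this property.

If there is no fixed vertex, we have a taut word $w$ that is not flat. Any
four consecutive syllables of $w$ involve at least three names. So some five
consecutive syllables have names that lie in no Euclidean triple, and we let
$P_0$ be a vertex at which they occur. Each syllable of $w$ is the syllable of
a corner, or lies in the block of a non-corner, or has a name in two adjacent
types. Two adjacent vertices cannot both have weight $1$ in a lens. So the
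conclusion of Lemma~\ref{thick} would put all five names in $T$, and $P_0$ has
the required property.

Let $H$ be the union of all geodesics between vertices of $\gamma$. It is
$g$-invariant, and is divided into levels, with $P_i$ at level $i$. By
Lemma~\ref{pred}, each vertex of $H$ has at most $n$ neighbours in $H$ on the
level below, and at most $n$ on the level above. A lens along $\gamma$ can be
swept out by repeatedly moving a vertex of weight $1$ across its two
triangles. So it lies in $H$, and the ends of each of its edges are joined by
at most two edges of $H$ that change level.

It follows that there is a bound $K$, depending only on $n$, on the number of
pairs $(g^{-j}R_{jk},g^{-j}R_{jk+1})$, where $j$ varies and $(R_i)$ runs over
the geodesics between vertices of $\gamma$, indexed by level.

Compute the normal geodesic $(R_i)$ from $P_0$ to $P_{(K+1)k}$. Two values
$0\le j<j'\le K$ give the same pair, and we find them by boundedly many
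equality tests. The segment from $R_{jk}$ to $R_{j'k}$ generates a loop for
$g^{j'-j}$ of length $(j'-j)k=\tau(g^{j'-j})$, which is therefore an axis.
Each triple of consecutive vertices in it is a translate of one in $(R_i)$, so
it is normal. Take $M=K!$.
\end{proof}

\begin{proposition}\label{match}
Given normal axes $\alpha,\alpha'$ for $h,h'$, with $O(\ell)$ syllables per
period, we can list in time $O(\ell)$ a bounded number of elements, which
include a conjugator if there is one.
\end{proposition}
\begin{proof}
We run two searches. To prove that one of them succeeds, we may translate
$\alpha'$ by a conjugator, and so assume that $h=h'$.

\medskip
{\bf Case 1.} The axes meet.

They then meet in every period, and so coincide, by the uniqueness of normal
geodesics. We encode an axis by a string that does not depend on its marking.
Changes of marking move each block $p_i$ within a double coset $A_ip_iA_{i+1}$,
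where $A_i$ is generated by the names common to the types of $P_{i-1}$ and
$P_i$. Lemma~\ref{arith}(3) gives a canonical representative $\bar p_i$. The
blocks can now be rewritten as $\cdots t_i\,\bar p_i\,t_{i+1}\,\bar
p_{i+1}\cdots$, with $t_i\in A_i$.

Move each $t_i$ to the right through any sliding blocks. If some block is not
sliding, the resulting periodic sequence of types, representatives and
elements $t_i$ is uniquely determined by the axis, and is unchanged by
translating it. If every block is sliding, the same is true of the sequence of
types and representatives, together with the sum of the exponents of the $t_i$
over a period.

So the strings for $\alpha$ and $\alpha'$ are cyclic permutations of each
other. They spell conjugates of $h$ and $h'$, so any match between them gives
a conjugator.

\medskip
{\bf Case 2.} The axes are disjoint.

Take an annular diagram between them. By Lemma~\ref{lens}, its universal cover
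develops into the equilateral tiling, with $h$ acting as translation by a
vector $v$. By normality, each weight $1$ on either side is immediately
followed by a weight $3$. So each side follows a lattice direction, apart from
isolated edges that are turned through $60^\circ$ towards the other side.

Hence $v$ is turned by between $0^\circ$ and $30^\circ$ from the direction of
$\alpha$, and by between $0^\circ$ and $30^\circ$ in the opposite sense from
that of $\alpha'$. The two directions differ by a multiple of $60^\circ$, so
both angles are $0^\circ$ or both are $30^\circ$. That is, either all weights
on both sides are $2$, or on both sides they are alternately $1$ and $3$.

Let $w,w'$ be the words read through the triangles along the two sides. In the
first case the axes have no corners, and $w,w'$ are among the words of
Lemma~\ref{construct}(2). There are at most two such words for each axis,
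because when a whole line of markings is possible, the exponents in each block
are equal.

In the second case, lines alternate with blocks of three syllables. The
syllable of each line is a bend, since it and its two neighbours lie in the
coset opposite that line in the diagram. So the choice of a three-syllable
word for one block determines the choices for all the others, and again there
are at most two possible words. In both cases the words are taut, and we can
list the possibilities in linear time.

The interior vertices of the annulus lie in rows parallel to $v$. We pass from
$w$ to $w'$ by crossing these rows in turn. Crossing a row is a ladder move in
the first case, and a simultaneous flip of every second bend in the second.
Each word has at most two possible results of such an operation, and we can
compute them, with conjugators, in linear time; for ladder moves, exponents
$\pm1$ suffice for the $z_j$.

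If there are at most $2C+2$ rows, we try all sequences of at most that many
operations, and compare the results with $w'$. If there are more, then $w$ and
$w'$ are flat by Lemma~\ref{thick}, and we use Proposition~\ref{flat}.
\end{proof}

\section{Complexity}\label{sec:complexity}

It remains to justify the arithmetic with blocks, and to prove
Proposition~\ref{machine}.

\begin{lemma}\label{arith}
Elements $p\in G_{\{a,b\}}$ can be stored so that the following hold.
\begin{enumerate}
\item Multiplication by a syllable, on either side, takes constant time.
\item Given a sequence of at most four names, we can decide in constant time
whether $p$ is a product of powers of them in that order, and find suitable
exponents.
\item Let each of $A,B$ be trivial, $\langle a\rangle$ or $\langle b\rangle$.
In time linear in the number of syllables of $p$, we can write $p=s\bar pt$,
where $s\in A$, $t\in B$ and $\bar p$ depends only on $ApB$. Either $s$ and
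$t$ are unique, or $A=\langle x\rangle$, $B=\langle y\rangle$ with
$x,y\in\{a,b\}$ and $x\bar p=\bar py$. In the latter case we call $p$
{\em sliding}.
\end{enumerate}
\end{lemma}
\begin{proof}
If $m=m_{ab}$ is infinite, we use reduced words, and all is clear. Otherwise
let $\delta$ be the alternating word of length $m$. We use the Garside normal
form $\delta^jf_1\cdots f_r$. Here the $f_i$ are positive alternating words of
length less than $m$, each beginning with the last letter of the one before.
We store $j$, the first and last letters, and the sequence of lengths of the
$f_i$ as a doubly linked list of runs of equal values.

A syllable has a single run, of $1$s or of $(m-1)$s. To multiply two forms,
move the powers of $\delta$ to the left; this at most interchanges $a$ and
$b$. If the letters at the junction differ, the two factors there fuse. When
their lengths sum to $m$, they give a $\delta$, and the next two factors fuse
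in turn. Otherwise one fusion completes the product. So only boundedly many
runs change when one form is a syllable, which proves (1).

The form of a product of four powers thus has boundedly many runs. It is
computed from the exponents by boundedly many additions, comparisons and
parity tests. So the problem in (2) is expressed by a fixed formula of
Presburger arithmetic. Quantifier elimination, carried out once for $G$, gives
a procedure that decides it and finds a solution in constant time.

For (3), multiply $p$ on the left and right by large positive powers of the
generators of $A$ and $B$. Once the exponents are large compared with the
length of $p$, the fusions are exhausted, and any further increase just
lengthens the initial or final run of $1$s. Define $\bar p$ by cutting each
run so produced down to one term. This gives an invariant of $ApB$, and the
lengths of the two runs determine $s$ and $t$. The exception is when $A$ and
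$B$ are both non-trivial and the two runs are the same. Then $p$ is sliding,
and we take $\bar p=\delta^j$.
\end{proof}

\begin{proofof}{Proposition~\ref{machine}}
We keep each block both as a word and in the form of Lemma~\ref{arith}, except
for blocks in the trains defined below. Each interior vertex is labelled as a
corner, as {\em straight} (open, but not a corner), or as {\em closed}. A
straight block has two syllables. The block of a corner is $ts$, where $s$ is
its syllable and $t$ is trivial or has a name in the previous type.

Operation (a) is Lemma~\ref{arith}(1). In (c), the vertex $P_1$ ceases to be
interior. If it was a corner, the straight vertices that follow it become
closed.

\medskip
{\bf Appending a vertex.} There is nothing to do if the new vertex is $P_k$.
Otherwise we test the block of $P_k$ by Lemma~\ref{arith}(2). Let $t,t'$
denote possibly trivial syllables, with names in the previous and the new type
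respectively.

If the block is $tt'$, then $P_k$ is null. We pass $t$ and $t'$ to its
neighbours, delete it, and append the new vertex again. Failing that, if the
block is $tst'$, then $P_k$ is a corner. Failing that, if $P_{k-1}$ is open
and the block is $ss't'$, then $P_k$ is straight. In both of these cases we
pass $t'$ to the new block. Otherwise $P_k$ is closed. We only ever rewrite a
block as a word of at most three syllables, which is geodesic, so the number
of letters does not increase.

By the uniqueness of exits, the only other way for a shortcut to arise is for
$P_k$ to be a corner with $t=1$, and $P_{k-1}$ to be open. We then perform a
{\em retreat}. Let $P_i$ be the preceding corner. We pass its $t$ to
$P_{i-1}$, and regroup as in (\ref{regroup}). Call the resulting vertices
$R_0,\ldots,R_r$. The path ending at $R_r$ has length $k-1$, and $R_r$ meets
$P_k$, so this path is geodesic. We relabel it, and then append the new vertex
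again. Each deletion or retreat shortens the path, so there are no more of
them than there are operations (b). The only difficulty is to do the
relabelling without visiting every $R_j$.

\medskip
{\bf Relabelling.} We test $P_{i-1}$ and $R_0$ directly. The word in
(\ref{regroup}) has no bends, so $R_1,\ldots,R_{r-1}$ are not corners. Hence
the open vertices among $R_0,\ldots,R_{r-1}$ form an initial segment.

For $j<r$, the point just after $s_{j+1}$ cannot be the exit of $R_j$. If it
were, then the path $P_0,\ldots,P_{i-1},R_0,\ldots,R_j,P_{i+j+1},\ldots,P_k$
would have length $k$ and contain a shortcut, since it gives $P_{i+j+1}$ the
block $s_{j+1}'$.

So if $R_{j-1}$ is open, then $R_j$ has block $zs_j's_{j+1}$ with $z\ne1$. It
is straight exactly when this word can be flipped and the last syllable of the
result can be passed on. That syllable has the same exponent $\theta$ as $z$.
The two syllables left behind have the names of $s_j',s_{j+1}$, with their
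exponents exchanged.

Let $a_1,a_2,\ldots$ be the names of $s_0,s_1,s_1',\ldots$. Let $v_j,u_j$ be
the exponents of $s_j,s_j'$, and give them the sets of colours
$S(v_j),S(-u_j)$. By Lemma~\ref{hex}, the conditions for $R_j$ to be straight
are:
\begin{enumerate}
\item[(N)] $a_{2j+1}=a_{2j+4}$, and the pair $a_{2j+1},a_{2j+2}$ has label $3$;
\item[(S)] no colour in $S(\theta)$ is shared by $u_j$ and $v_{j+1}$.
\end{enumerate}
The new block has exponents $(v_{j+1},u_j)$. Thus, up to the first failure,
the names stay as they are and the two sequences of exponents are shifted
against each other. From the first failure onwards the vertices are closed.

\medskip
{\bf Trains.} We divide the straight vertices into intervals, called
{\em trains}. A vertex labelled straight by a direct test forms a train by
itself. A longer train, with exponents $(v_1,u_1),\ldots,(v_r,u_r)$, must have
names that cycle through a Euclidean triple. It must also have a {\em sign}
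$\eps$, such that no $v_j$ shares the colour $\eps$ with $u_j$. We store its
length, its first names, and the lists $(v_j)$ and $(u_j)$, with each run of
$1$s or of $-1$s compressed to one entry.

If $v_j$ has colour $\eps$, its {\em gap} is $j-j'$, where $j'<j$ is greatest
such that $u_{j'}$ has colour $\eps$; the gap is infinite if there is no such
$j'$. A {\em record} is a finite gap that is smaller than all earlier ones. We
keep the list of records and their positions, stored as successive differences
together with the first and last values.

We can remove the last block of a train in constant time. We can also shift
it, by dropping $v_1$ and $u_r$ and pairing $v_{j+1}$ with $u_j$. If (S) holds
for $\eps$, this simply lowers all positions and gaps by $1$.

We can join two trains of the same sign whose names fit together. The only
possible new record is at the first $v_j$ of colour $\eps$ in the second
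train. This term, and the last $u_j$ of that colour in the first train, lie
within two entries of the ends of their lists. We then discard the initial
records of the second train that are no longer records. So joining takes
constant time, plus the number of records discarded.

Finally, we can find the first failure of (S) inside a train in constant time.
If $S(\theta)=\{\eps\}$, it is the first gap equal to $1$, and so can only be
the last record. Otherwise $-\eps\in S(\theta)$. Before the first failure, if
$u_j$ has colour $\eps$, then $v_j$ has only the colour $-\eps$, and so
$u_{j-1}$ has only the colour $\eps$. Similarly, if $v_j$ has colour $\eps$,
then $v_{j+1}$ has only that colour. So this part of each list has at most
three entries. A scan from the left therefore finds the failure in constant
time, and we can recompute the records of the surviving part, for either sign,
in constant time.

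In a retreat we go through the trains from left to right. Condition (N) holds
inside a train, and we treat the boundedly many blocks at each junction
directly. We stop at the first failure, and unpack and close the remaining
blocks one at a time. All surviving blocks satisfy the sign condition for any
fixed $\eps\in S(\theta)$. We give them this sign, and join adjacent trains
wherever the names allow.

\medskip
{\bf Amortisation.} Call a position $u$ in the names of a maximal interval of
straight vertices {\em bad} if $a_u\ne a_{u+3}$, or if $a_u,a_{u+1}$ has a
label other than $3$. We place constant amounts of credit on straight
vertices, trains, records and bad positions. Apart from the joins just
described, each test, deletion or retreat creates boundedly many of these, or
replaces a train by boundedly many trains and records.

Closing a vertex, in a retreat or in (c), is paid for by its credit.
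Discarding a record is paid for by the record. The rest of a retreat costs a
constant amount for each train that it meets. Surviving trains are left
unjoined only near bad positions. So the trains that disappear pay for their
own processing and for the records created by joins, and we charge the others
to nearby bad positions.

A retreat leaves the surviving names unchanged and reverses the parity of
their pairing. So (N) tests any given position at least once in two retreats,
unless that position is among the boundedly many at the ends of one of them.
When a bad position is tested, it is lost from the straight interval. Thus
each bad position is charged at most twice, apart from boundedly many charges
per retreat. Hence (b) and (c) take amortised constant time.
\end{proofof}

\end{document}
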